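# Causal relativistic hydrodynamics with an exact entropy law for reactive multi-component systems at second and higher orders

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a hydrodynamic equation for reactive multi-component systems from the relativistic Boltzmann equation, allowing for quantum statistics and for reactions that change the number of particles. The distribution function is built from the Chapman–Enskog modes of a reference state, which is itself a dynamical field. The equation is symmetric hyperbolic and causal on its entire state space, with no restriction on the size of the dissipative fields. It has an entropy law without remainder, obeys the reciprocal relations at every state, and keeps the distribution function positive. Its constitutive relations coincide with those of the Boltzmann equation through second order in the Knudsen number, including all nonlinear terms. With $M$ conserved charges, $5M+14$ fields suffice. On an open dense set of thermodynamic states, finitely many further fields give agreement through any prescribed order. We assume positive masses, detailed balance, and polynomially bounded Chapman–Enskog coefficients. The last condition is proved for reactive classical gases of hard-sphere type.

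## I. INTRODUCTION

The quark-gluon plasma and the hadronic matter produced in heavy-ion collisions are reactive mixtures with several conserved charges. Their expansion is usually described by second-order hydrodynamics of the Israel–Stewart type [1,2]. Such equations can be causal near equilibrium, but nonlinear causality restricts the dissipative currents [3], and simulations violate the restrictions at early times [4]. Necessary and sufficient conditions are now known for shear and bulk viscosity without diffusion [5], and diffusion has been analyzed separately [6]. Truncation of the kinetic equation also spoils the exact second law in general.

Kikuchi, Tsumura, and Kunihiro (KTK) [7] used the renormalization group method to derive a second-order equation for mixtures with binary reactions. Their transport coefficients involve the exact inverse of the linearized collision operator. They proved positivity of the entropy production at leading order in the Knudsen number, and the reciprocal relation for the diffusion matrix. Causality and stability in this approach have been established for small fluctuations about equilibrium [8].

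In this paper we keep these transport coefficients and make the structural properties exact. Under assumptions (A1)–(A3) below, we construct for each $n\ge1$ a local, Lorentz-covariant, first-order system with finitely many fields and the following properties.

1. Energy, momentum, and charges are conserved. The currents are moments of a positive distribution function that obeys the Pauli bound.
2. The entropy production is nonnegative for every $C^1$ solution, and the dissipation matrix is symmetric at every state.
3. The system is symmetric hyperbolic and causal at every state, and the initial value problem is locally well posed.
4. Homogeneous equilibria are linearly stable in every frame and have a Lyapunov functional for perturbations of finite amplitude.
5. The constitutive relations agree with the nonlinear Chapman–Enskog expansion through order $n+1$.

The case $n=1$ is the second-order theory, which is defined for all equilibrium parameters. For $n>1$ the construction applies on an open dense set of them.

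Second-order equations for mixtures go back to Refs. [9,10] and have been developed with the moment method in Refs. [11,12]. Second-order accuracy within that method was obtained in Ref. [13]. These equations are of the Israel–Stewart type. Divergence-type theories [14,15] and entropy-based closures with polynomial moments [16,17] combine an exact entropy law with symmetric hyperbolicity. A polynomial closure, however, generally gives only an approximation even to the viscosity. Globally hyperbolic polynomial moment systems were constructed in Ref. [18]. The first-order theory of Ref. [19] is nonlinearly causal, but satisfies the second law only within the gradient expansion.

Two lines of work are closest to ours. Gavassino [20] obtained causality, symmetric hyperbolicity, and an exact second law on the whole state space for phenomenological models with bulk viscosity alone. Calzetta and collaborators [21,22] took the Chapman–Enskog solution as a template for the distribution function and chose the moment equations to enforce the second law; see also Ref. [23]. We use this idea. To our knowledge, no earlier theory combines properties 2, 3, and 5, even for one species at second order.

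Section II states the kinetic theory. Section III introduces the excited modes and explains the method. The hydrodynamic equation is derived in Sec. IV, and its properties are proved in Sec. V. Section VI gives a summary. Appendix A contains the convergence estimates, and Appendix B verifies (A3) for a class of reactive gases. We set $\hbar=c=k_B=1$ and work in flat spacetime with signature $(+,-,-,-)$.

## II. BOLTZMANN EQUATION FOR REACTIVE MIXTURES

Consider $N$ species with masses $m_k>0$ and charges $q_k^A$, $A=1,\dots,M$. We put $a_k=1,-1,0$ for bosons, fermions, and classical particles. The symbol $\int dp$ stands for $\sum_k\int d^3p/[(2\pi)^3p^0]$, and the species index is usually omitted. The Boltzmann equation is

$$p^\mu\partial_\mu f=\epsilon^{-1}C[f],\tag{1}$$

where $\epsilon$ counts powers of the Knudsen number. With $\varphi_I=(q^A,p^\nu)$, the currents $N_A^\mu$ and $T^{\mu\nu}$ are written together as

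$$\mathcal J_I^\mu=\int dp\,p^\mu\varphi_I f.\tag{2}$$

We call a function of $(k,p)$ *tempered* if it is continuous and bounded by a power of $p^0$. A family depending smoothly on parameters is tempered if all its parameter derivatives have this property, locally uniformly in the parameters.

**(A1)** There are finitely many reactions $r$, each with any finite numbers of incoming and outgoing particles. A reaction and its inverse have the same Lorentz-invariant transition measure $d\Gamma_r\ge0$, which conserves all $\varphi_I$. If $P$ is the total momentum, $\int d\Gamma_r\,e^{-cP^0}<\infty$ for every $c>0$.

The collision integral is then given by

$$\int dp\,\psi\,C[f]=-\sum_r\int d\Gamma_r\,(Z_r^+-Z_r^-)\,\Delta_r\psi,\tag{3}$$

where $\Delta_r\psi=\sum_{\rm in}\psi-\sum_{\rm out}\psi$ and

$$Z_r^+=\prod_{\rm in}f\prod_{\rm out}(1+a_kf),\qquad Z_r^-=\prod_{\rm out}f\prod_{\rm in}(1+a_kf).$$

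**(A2)** The $M+4$ functions $\varphi_I$ are linearly independent. They span the tempered functions with $\Delta_r\psi=0$ almost everywhere for all $r$.

It is convenient to use $y=\ln[f/(1+a_kf)]$, so that

$$f=F'(y)=\frac1{e^{-y}-a_k},\qquad F(-\infty)=0.\tag{4}$$

Since $\ln(Z_r^+/Z_r^-)=\Delta_ry$, we have

$$Z_r^+-Z_r^-=\Lambda_r[y]\,\Delta_ry,\qquad \Lambda_r[y]=\int_0^1d\theta\,(Z_r^+)^\theta(Z_r^-)^{1-\theta}>0.\tag{5}$$

This logarithmic-mean form is familiar from reaction kinetics [24]. The residual of Eq. (1), tested against $\psi$, is

$$\mathcal R[y](\psi)=\int dp\,\psi\,p^\mu\partial_\mu F'(y)+\frac1\epsilon\sum_r\int d\Gamma_r\,\Lambda_r[y]\,\Delta_r\psi\,\Delta_ry.\tag{6}$$

Local equilibrium corresponds to

$$y=\lambda\cdot\varphi\equiv\alpha_Aq^A-\beta_\nu p^\nu,\qquad \alpha_A=\mu_A/T,\quad\beta_\nu=u_\nu/T.$$

The parameter $\lambda$ ranges over the open convex set $\mathcal E$ on which $\beta$ is future timelike and $\mu_Aq_k^A<m_k$ for every boson. We define

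$$\ell(p;\lambda)=\begin{cases}-\lambda\cdot\varphi&\text{for bosons},\\ \beta\cdot p&\text{otherwise}.\end{cases}\tag{7}$$

On each compact subset of $\mathcal E$ we have $\ell\ge cp^0$ for some $c>0$.

The inner product and the linearized collision operator $L$ at $\lambda$ are defined by

$$\begin{aligned}\langle\psi,\psi'\rangle&=\int dp\,(u\cdot p)F''(\lambda\cdot\varphi)\,\psi\psi',\\ \langle\psi,L\psi'\rangle&=-\sum_r\int d\Gamma_r\,\Lambda_r[\lambda\cdot\varphi]\,\Delta_r\psi\,\Delta_r\psi'.\end{aligned}\tag{8}$$

Thus $L$ is symmetric and nonpositive, and $\langle\psi,L\psi\rangle=0$ only for combinations of the zero modes $\varphi_I$. We write $P_0$ for the orthogonal projection onto the zero modes, $Q_0=1-P_0$, and $v^\mu=p^\mu/(u\cdot p)$.

## III. EXCITED MODES AND FOUNDATION OF THE METHOD

Fix $n\ge1$. For a smooth field $\lambda(x)$, the truncated Chapman–Enskog series

$$y^{\rm CE}[\lambda]=\lambda\cdot\varphi+\sum_{j=1}^{n+1}\epsilon^jY_j$$

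is determined by

$$\mathcal R[y^{\rm CE}](Q_0\psi)=O(\epsilon^{n+1})\quad\text{for all tempered }\psi,\tag{9}$$

and by the Landau matching condition

$$\int dp\,(u\cdot p)\,\varphi_I\,[F'(y^{\rm CE})-F'(\lambda\cdot\varphi)]=O(\epsilon^{n+2}).\tag{10}$$

Equation (9) gives $LY_j$ in terms of lower orders, and Eq. (10) gives $P_0Y_j$. For example,

$$Y_1=L^{-1}Q_0(v^\mu\varphi_I)\,\partial_\mu\lambda^I.\tag{11}$$

Each $Y_j$ is a polynomial in the derivatives of $\lambda$, with finitely many coefficients $Y_{j,m}(p;\lambda)$. We retain time derivatives. Eliminating them by the conservation laws gives the usual Navier–Stokes, Burnett, and higher relations.

**(A3)** The coefficients $Y_{j,m}$ with $j\le n+1$ exist and are tempered families.

For $w\in\mathcal E$, define the finite-dimensional space

$$W(w)=\operatorname{span}\{\varphi_I,\ \partial_\lambda^{\sigma}Y_{j,m}(\cdot\,;w)\ :\ j+|\sigma|\le n\},\tag{12}$$

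where $\sigma$ is a multi-index. Let $\mathcal V(w)=Q_0W(w)$ be the space of excited modes, and let $P_1$ be the orthogonal projection onto it. Both projections are taken at $w$. These spaces are Lorentz covariant, because Eqs. (9) and (10) are covariant and have a unique solution.

The dimension $d$ of $\mathcal V(w)$ is the rank of a smooth Gram matrix. It is therefore locally constant on an open dense set. We let $\mathcal E'$ be a connected component of that set, and we choose a local smooth basis $\chi_i(p;w)$ of $\mathcal V(w)$.

For $n=1$ we have $\mathcal E'=\mathcal E$ and $d=3M+6$. Indeed, in the rest frame the functions $v^\mu\varphi_I$ are either zero modes or one of $q^Ap^i/E$ and $p^ip^j/E$, with $E=p^0$. Suppose that

$$c_{Ai}q_k^Ap^i+c_{ij}p^ip^j=E\,(b_Aq_k^A+b_0E+b_ip^i),\qquad c_{ij}=c_{ji}.$$

The odd part gives $b_i=0$ and $c_{Ai}=0$. The even part gives $c_{ij}=c\,\delta_{ij}$ and $c(E^2-m_k^2)=E(b_Aq_k^A+b_0E)$, so $c=0$. In this case the $\chi_i$ may be taken globally to be the rest-frame components of the KTK modes $L^{-1}\hat\Pi$, $L^{-1}\hat J_A^\mu$, and $L^{-1}\hat\pi^{\mu\nu}$.

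The method is as follows. If $y$ lies in a linear space that contains the zero modes, and the residual vanishes on that space, the conservation laws and the entropy law hold. For a fixed space the equations are also symmetric hyperbolic [16]. The correct transport coefficients require a space that depends on the local state, and the derivatives of its basis then destroy the symmetry.

We therefore evaluate the basis at an independent field $w(x)$, the *reference state*. The offending terms become an off-diagonal block that multiplies $\partial_\mu w$. We insert the transpose of this block into a relaxation equation for $w$, which restores the symmetry. The entropy law survives because it holds for arbitrary $w(x)$. The accuracy survives because the derivatives included in Eq. (12) absorb the lag between $w$ and $\lambda$. This procedure is related to the tangent-space projection of Ref. [25] and to the regularization of degenerate parametrizations in Ref. [26].

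## IV. DERIVATION OF HYDRODYNAMICS FOR MULTI-COMPONENT SYSTEMS

### A. Distribution function and generating current

The fields take values in the state space

$$\mathcal S=\{(\lambda,\xi,w):\ \lambda\in\mathcal E,\ \xi\in\mathbb R^d,\ w\in\mathcal E'\}.$$

We write

$$y_0=\lambda\cdot\varphi,\qquad z=\xi^i\chi_i(p;w),\qquad y=y_0+z=U^a\psi_a,\tag{13}$$

with $U^a=(\lambda^I,\xi^i)$ and $\psi_a=(\varphi_I,\chi_i)$.

One cannot simply put $f=F'(y)$. If the modes grow faster than $p^0$, this function fails to be integrable for some arbitrarily small $\xi$. The same difficulty affects polynomial closures [27], where it has been treated by changing the entropy function [28]. We make a change that leaves every Taylor coefficient at local equilibrium intact.

Fix a smooth function $0\le\vartheta\le1$ with $\vartheta(x)=1$ for $x\le1/2$ and $\vartheta(x)=0$ for $x\ge3/4$. For all real $y$, define

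$$h(y)=\vartheta_wF''(y)+(1-\vartheta_w)\frac{e^{-\ell(p;w)}}{4\cosh^2(y/2)},\qquad \vartheta_w=\vartheta\!\left(\frac{y-w\cdot\varphi}{\ell(p;w)}\right).\tag{14}$$

The first term is zero wherever $\vartheta_w=0$, which includes a neighborhood of the Bose singularity. For all three statistics $F''(y)\ge1/[4\cosh^2(y/2)]$. Hence

$$h>0\ \text{ everywhere},\qquad h\le F''\ \text{ wherever $F$ is defined}.\tag{15}$$

We also set

$$g(y)=\int_{-\infty}^yh,\qquad \Phi(y)=\int_{-\infty}^yg,\qquad g_J(y)=\frac{\partial g}{\partial w^J}\bigg|_y,\qquad \bar g_J=\int_0^1d\theta\,g_J(y_0+\theta z).$$

Our distribution function is

$$f=F'(y_0)+g(y)-g(y_0).\tag{16}$$

If $y<y_0$, Eq. (15) gives $F'(y)\le f\le F'(y_0)$. If $y\ge y_0$, it gives $f\ge F'(y_0)$, and for fermions also $f\le F'(y)$. Thus $f>0$ at every state, and $f<1$ for fermions. In particular, $T^{\mu\nu}$ always satisfies the dominant energy condition.

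We introduce the generating current

$$X^\mu(U,w)=\int dp\,p^\mu\,[F(y_0)+\Phi(y)-\Phi(y_0)],\tag{17}$$

whose derivatives are

$$\frac{\partial X^\mu}{\partial\lambda^I}=\mathcal J_I^\mu,\qquad \frac{\partial X^\mu}{\partial\xi^i}=\int dp\,p^\mu\chi_i\,g(y),\tag{18}$$

$$\frac{\partial X^\mu}{\partial w^J}=\int dp\,p^\mu\Big[g(y)\,\xi^i\frac{\partial\chi_i}{\partial w^J}+z\,\bar g_J\Big].\tag{19}$$

At $\xi=0$, $X^\mu$ does not depend on $w$.

The collisions enter through the dissipation matrix

$$R_{ij}=\sum_r\int d\Gamma_r\,\Lambda_r[\tilde y]\,\Delta_r\chi_i\,\Delta_r\chi_j,\qquad \tilde y=y_0+z\,\vartheta\!\left(\frac{|z|}{\ell(p;\lambda)}\right).\tag{20}$$

It is positive definite by (A2), since $\mathcal V(w)$ contains no nonzero collision invariant. Appendix A shows that all these integrals are smooth on $\mathcal S$ and may be differentiated under the integral sign.

The cutoffs are invisible in any expansion about a state $(\lambda,0,\lambda)$. For fixed momenta, such a state has a neighborhood in which $y$ and $y_0$ are below $w\cdot\varphi+\ell(p;w)/2$, and $|z|<\ell(p;\lambda)/2$. In that neighborhood

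$$\Phi=F,\qquad f=g(y)=F'(y),\qquad \bar g_J=0,\qquad\tilde y=y.\tag{21}$$

Since derivatives pass under the integrals, all Taylor coefficients at $(\lambda,0,\lambda)$ may be computed from Eq. (21).

### B. Hydrodynamic equation

The moment equations are

$$\partial_\mu\mathcal J_I^\mu=0,\tag{22}$$

$$\int dp\,\chi_i\,p^\mu\big[\partial_\mu g(y)-\bar g_J\,\partial_\mu w^J\big]=-\frac1\epsilon R_{ij}\xi^j.\tag{23}$$

Here $\partial_\mu g(y)=h(y)\partial_\mu y+g_J(y)\partial_\mu w^J$ is the total derivative. When Eq. (21) holds, these equations read $\mathcal R[y](\psi_a)=0$.

To display their principal part, define $D_\mu\lambda=\partial_\mu\lambda$ and $\chi_iD_\mu\xi^i=P_1\partial_\mu z$. Then

$$\partial_\mu y=\psi_aD_\mu U^a+\rho_J\,\partial_\mu w^J,\qquad \rho_J=\xi^i(1-P_1)\frac{\partial\chi_i}{\partial w^J}.$$

Substitution into Eqs. (22) and (23) gives

$$A^\mu_{ab}D_\mu U^b+K^\mu_{aJ}\partial_\mu w^J=-\frac1\epsilon R_{ab}U^b.\tag{24}$$

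The matrix $R_{ab}$ is $R_{ij}$ extended by zeros. With $\psi_a^0=(\varphi_I,0)$, the other coefficients are

$$A^\mu_{ab}=\frac{\partial^2X^\mu}{\partial U^a\partial U^b}=\int dp\,p^\mu\big\{h(y)\psi_a\psi_b+[F''(y_0)-h(y_0)]\psi_a^0\psi_b^0\big\},\tag{25}$$

$$\begin{aligned}K^\mu_{IJ}&=\int dp\,p^\mu\varphi_I\,[h(y)\rho_J+g_J(y)-g_J(y_0)],\\ K^\mu_{iJ}&=\int dp\,p^\mu\chi_i\,[h(y)\rho_J+g_J(y)-\bar g_J].\end{aligned}\tag{26}$$

Note that $K^\mu=0$ at $\xi=0$. If $t\ne0$ is future timelike or null, then $t\cdot p>0$. Equation (15) and the independence of the $\psi_a$ therefore show that

$$t\cdot A\equiv t_\mu A^\mu\ \text{ is positive definite}.\tag{27}$$

We close the system by

$$u^\mu\partial_\mu w^I+\gamma\,(G^{-1})^{IJ}K^\mu_{aJ}D_\mu U^a=\frac{\lambda^I-w^I}{\epsilon\tau}.\tag{28}$$

Here $u^\mu$ and $G_{IJ}=\langle\varphi_I,\varphi_J\rangle$ are evaluated at $w$. The time $\tau(w)>0$ is any smooth Lorentz scalar, for example the shear relaxation time.

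The scalar $\gamma$ is defined as follows. The null vectors $t$ with $t\cdot u=1$ form a unit sphere, with measure $d\Omega$ and Laplacian $\nabla_S^2$. We put

$$b(t)=\operatorname{tr}\big[G^{-1}(t\cdot K)^T(t\cdot A)^{-1}(t\cdot K)\big],\qquad \frac1\gamma=1+\int d\Omega\,\big[(1-\nabla_S^2)\,b\big]^2.\tag{29}$$

This is a smooth function on $\mathcal S$, and $\gamma=1$ at $\xi=0$.

Equations (24) and (28) are the hydrodynamic equation. Under a change of the basis $\chi_i$, the quantities $D_\mu U$, $A^\mu$, $K^\mu$, and $R$ transform as tensors. The system is therefore independent of the basis and Lorentz covariant. Property 1 follows from Eqs. (16) and (22).

For $n=1$ there are $4M+10$ fields $U$ and $M+4$ fields $w$. Near $(\lambda,0,\lambda)$, and at fixed $w$, the fields $U$ can be exchanged for the $4M+10$ components of $T^{\mu\nu}$ and $N_A^\mu$. To check this, suppose that $\delta\mathcal J_I^\mu=\langle v^\mu\varphi_I,\delta y\rangle$ vanishes. Contraction with $u_\mu$ gives $\delta\lambda=0$. Then $L\delta y$ is a combination of the $Q_0(v^\mu\varphi_I)$, so $\langle L\delta y,\delta y\rangle=0$ and $\delta y=0$. The inverse function theorem applies.

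The role of Eq. (28) is best seen by comparison with earlier work. KTK evaluate the modes at the local state and use a distribution function linear in them. Replacing Eq. (28) by $w=\lambda$ gives a nonlinear version of their theory, in the spirit of Refs. [21,22], with the same number of fields. Our proofs of properties 1, 2, and 5 apply to that version as well. The proof of nonlinear causality requires Eq. (28).

## V. DISCUSSIONS

We now prove properties 2–5. No expansion in $\epsilon$ is made before Sec. V E.

### A. Exact entropy law

Define the entropy current by

$$s^\mu=X^\mu-U^a\frac{\partial X^\mu}{\partial U^a}.\tag{30}$$

Under Eq. (21), its integrand is $p^\mu[F(y)-yF'(y)]$, which is that of the Boltzmann entropy current. The two currents therefore agree to all orders about local equilibrium.

The chain rule and Eq. (22) give

$$\partial_\mu s^\mu=\frac{\partial X^\mu}{\partial w^J}\partial_\mu w^J-\xi^i\,\partial_\mu\frac{\partial X^\mu}{\partial\xi^i}.$$

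Using Eqs. (18), (23), and (19) in turn, we find

$$\begin{aligned}\xi^i\,\partial_\mu\frac{\partial X^\mu}{\partial\xi^i}&=\int dp\,p^\mu\Big[g(y)\,\xi^i\frac{\partial\chi_i}{\partial w^J}\partial_\mu w^J+z\,\partial_\mu g(y)\Big]\\&=\frac{\partial X^\mu}{\partial w^J}\partial_\mu w^J-\frac1\epsilon R_{ij}\xi^i\xi^j.\end{aligned}$$

Every $C^1$ solution thus satisfies

$$\partial_\mu s^\mu=\frac1\epsilon R_{ij}\xi^i\xi^j\ge0,\tag{31}$$

with equality only where $\xi=0$.

### B. Reciprocal relations

In Eq. (31) the forces are $\xi^i$ and the conjugate rates are $R_{ij}\xi^j/\epsilon$. Equations (20) and (25) show that, at every state,

$$R_{ij}=R_{ji},\qquad A^\mu_{ab}=A^\mu_{ba}.\tag{32}$$

At local equilibrium, $R_{ij}=-\langle\chi_i,L\chi_j\rangle$ and $A^\mu_{ij}=\langle\chi_i,v^\mu\chi_j\rangle$. For $n=1$, in the notation of KTK, the scalar, vector, and tensor blocks of $R$ are $T\zeta$, $T^2\lambda_{AB}$, and $2T\eta$. The first identity therefore extends their reciprocal relation for the diffusion matrix to arbitrary states. The components of $A^\mu_{ij}$ along and across $u^\mu$ determine the relaxation times and lengths, and the second identity is the corresponding relation for those coefficients.

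### C. Nonlinear hyperbolicity and causality

Multiply Eq. (28) by $G/\gamma$. The system becomes

$$\mathcal A^\mu\begin{pmatrix}D_\mu U\\ \partial_\mu w\end{pmatrix}=\frac1\epsilon\begin{pmatrix}-RU\\ G(\lambda-w)/(\gamma\tau)\end{pmatrix},\qquad \mathcal A^\mu=\begin{pmatrix}A^\mu&K^\mu\\ (K^\mu)^T&Gu^\mu/\gamma\end{pmatrix}.\tag{33}$$

The matrices $\mathcal A^\mu$ are symmetric. We claim that $t\cdot\mathcal A$ is positive definite at every state, for every future timelike or null $t\ne0$.

First let $t$ be null with $t\cdot u=1$, and put $x=(\gamma^{-1}-1)^{1/2}$. Expand $b$ in spherical harmonics. The addition theorem and the Cauchy–Schwarz inequality give

$$b(t)^2\le x^2\sum_{l\ge0}\frac{2l+1}{4\pi[1+l(l+1)]^2}\le\frac{x^2}{2\pi},$$

where we used $\sum_{l\ge1}(2l+1)/[l(l+1)]^2=1$. Hence $\gamma b\le x/(1+x^2)\le1/2$.

The largest eigenvalue of a nonnegative matrix is at most its trace. The Schur complement of $t\cdot A$ therefore satisfies

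$$\frac G\gamma-(t\cdot K)^T(t\cdot A)^{-1}(t\cdot K)\ge\Big(\frac1\gamma-b\Big)G\ge\frac G{2\gamma}>0.\tag{34}$$

Together with Eq. (27), this proves the claim for null $t$. A future timelike vector is a sum of two future null vectors, so the claim holds in general.

Now let $V=(U,w)$. By the definition of $D_\mu$, we have $(D_\mu U,\partial_\mu w)=\mathcal D(V)\partial_\mu V$. The matrix $\mathcal D$ is triangular with unit diagonal and does not depend on $\mu$. Multiplying Eq. (33) by $\mathcal D^T$ yields

$$\mathcal B^\mu(V)\,\partial_\mu V=S(V),\qquad\mathcal B^\mu=\mathcal D^T\mathcal A^\mu\mathcal D.\tag{35}$$

The coefficients are smooth, $\mathcal B^\mu$ is symmetric, and $\mathcal B^0$ is positive definite in every Lorentz frame. This is symmetric hyperbolicity on all of $\mathcal S$.

The standard local existence theorem for such systems [29] now applies. Let the initial data differ from a constant equilibrium by a function in $H^s(\mathbb R^3)$, $s>5/2$. Let their values lie in a compact subset of $\mathcal S$ covered by one basis $\chi_i$; for $n=1$ any compact subset will do. Then there is a unique solution of the same regularity on a time interval, and it depends continuously on the data.

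For causality, note that $\mathcal B^0-e_i\mathcal B^i$ is positive definite for every unit three-vector $\boldsymbol e$. All characteristic speeds are therefore real and smaller than one in magnitude. Moreover, the difference $\delta V$ of two $C^1$ solutions obeys

$$\partial_\mu(\delta V^T\mathcal B^\mu\delta V)\le C\,\delta V^T\mathcal B^0\delta V$$

on compact regions. Integrate this over a truncated past light cone. The outgoing flux through the null boundary is nonnegative by the claim. Gronwall's inequality then shows that two solutions which agree on the base agree throughout the cone.

### D. Stability of equilibrium

Let $U_*=(\lambda_*,0)$ with constant $\lambda_*\in\mathcal E'$, and put $\delta U=U_*-U$. Consider

$$E^\mu=X^\mu(U_*,w)-s^\mu-\lambda_*^I\mathcal J_I^\mu.$$

This is the finite-amplitude form of the information current of Ref. [30]. The first term is constant, so $\partial_\mu E^\mu\le0$ by Eqs. (22) and (31). Since $\mathcal E$ is convex, Taylor's formula at fixed $w$ gives

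$$E^\mu=\int_0^1d\theta\,(1-\theta)\,A^\mu_{ab}(U+\theta\,\delta U,w)\,\delta U^a\delta U^b.\tag{36}$$

By Eq. (27), $E^\mu$ is future timelike unless $U=U_*$. For a compactly supported perturbation of any amplitude, $\int d^3x\,E^0$ is therefore nonnegative and nonincreasing while the solution remains $C^1$. It vanishes only if $U=U_*$ everywhere.

Next we linearize about $U=U_*$, $w=\lambda_*$. Because $K^\mu=0$ there, $\delta w$ drops out of Eq. (24) and out of the currents. For a mode $e^{-i\kappa\cdot x}$ with $\kappa=(\omega,\boldsymbol\kappa)$ and real $\boldsymbol\kappa\ne0$, we obtain

$$(\operatorname{Im}\omega)\,\delta U^\dagger A^0\delta U=-\epsilon^{-1}\delta\xi^\dagger R\,\delta\xi.$$

Thus $\operatorname{Im}\omega\le0$ if $\delta U\neq0$.

Suppose that $\omega$ is real. Then $\delta\xi=0$, and Eq. (24) says that $H=(\kappa\cdot v)\,\delta\lambda\cdot\varphi$ is orthogonal to $W(\lambda_*)$. This space contains the zero modes and, by Eq. (11), the real and imaginary parts of $L^{-1}Q_0H$. Hence $P_0H=0$, and the definiteness of $L$ on the excited modes gives $Q_0H=0$. It follows that $\delta U=0$.

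The remaining modes have $\delta U=0$, and Eq. (28) gives $\kappa\cdot u=-i/(\epsilon\tau)$ for them. Every mode with $\boldsymbol\kappa\ne0$ is therefore strictly damped, in every frame.

### E. Agreement with the Chapman–Enskog expansion

In this subsection all expansions are formal power series in $\epsilon$. Let $V=\sum_j\epsilon^jV_j(x)$ solve Eqs. (24) and (28). The terms of order $1/\epsilon$ give $\xi_0=0$ and $w_0=\lambda_0$, and then $\lambda_0$ solves the Euler equation. At each higher order, $\xi_j$ and $w_j-\lambda_j$ are fixed algebraically, while $\lambda_j$ obeys a linearized Euler equation with a known source. Thus every smooth Euler flow with values in $\mathcal E'$ locally generates such solutions.

By Eq. (21), we have, to all orders,

$$f=F'(y),\qquad y\in W(w),\qquad\mathcal R[y](\psi)=0\quad\text{for }\psi\in W(w).\tag{37}$$

Let $\bar\lambda=\lambda_0+O(\epsilon)$ be the Landau-matched parameters of $f$. They exist uniquely order by order because $G$ is invertible. We shall prove that

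$$\mathcal J_I^\mu=\int dp\,p^\mu\varphi_I\,F'(y^{\rm CE}[\bar\lambda])+O(\epsilon^{n+2}),\tag{38}$$

which is the precise meaning of property 5.

Put $e=y-y^{\rm CE}[\bar\lambda]$. Suppose that $e=\epsilon^je_j+O(\epsilon^{j+1})$ with $1\le j\le n+1$; this holds for $j=1$. Inner products and $L$ are now taken at $\lambda_0$. Subtracting the matching conditions gives

$$\langle\varphi_I,e_j\rangle=0.\tag{39}$$

Subtracting the residuals (6), and using $\Delta_ry^{\rm CE}=O(\epsilon)$, gives

$$\mathcal R[y](\psi)-\mathcal R[y^{\rm CE}](\psi)=-\epsilon^{j-1}\langle\psi,Le_j\rangle+O(\epsilon^j).\tag{40}$$

For $\psi=\varphi_I$, Eqs. (37) and (40) yield $\mathcal R[y^{\rm CE}](\varphi_I)=O(\epsilon^j)$. Combined with Eq. (9), this shows that $\mathcal R[y^{\rm CE}](\psi)=O(\epsilon^j)$ for every tempered $\psi$. Taking $\psi=\chi_i(w)$ in Eq. (40), we conclude that

$$\langle\psi,Le_j\rangle=0\quad\text{for all }\psi\in W(\lambda_0).\tag{41}$$

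Suppose now that $j\le n$. Expand the coefficients of $y^{\rm CE}[\bar\lambda]$ about $w$. Since $\bar\lambda-w=O(\epsilon)$, definition (12) implies

$$y^{\rm CE}[\bar\lambda]\in W(w)+O(\epsilon^{n+1}).$$

Hence $e=c^a\psi_a(w)+O(\epsilon^{n+1})$ for some series $c^a$. The $\psi_a(\lambda_0)$ are independent, so $c^a=O(\epsilon^j)$ and $e_j\in W(\lambda_0)$. Equation (41) then gives $\langle e_j,Le_j\rangle=0$. Thus $e_j$ is a zero mode, and it vanishes by Eq. (39).

By induction $e=O(\epsilon^{n+1})$, and Eqs. (39) and (41) hold for $j=n+1$. The difference of the currents in Eq. (38) at order $\epsilon^{n+1}$ is

$$\langle v^\mu\varphi_I,e_{n+1}\rangle=\langle Q_0(v^\mu\varphi_I),e_{n+1}\rangle=\langle L^{-1}Q_0(v^\mu\varphi_I),Le_{n+1}\rangle=0.$$

The last equality uses Eqs. (11) and (41). This proves Eq. (38), for any choice of $\tau$ and $\vartheta$.

For $n=1$ we can also recover the KTK relaxation equations directly. Equation (40) with $j=2$ gives $\mathcal R[y](\psi)=O(\epsilon)$ for every $\psi$. Since $\chi_i(\bar\lambda)-\chi_i(w)=O(\epsilon)$, Eq. (37) implies $\mathcal R[y](\chi_i(\bar\lambda))=O(\epsilon^2)$.

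Write $f=F'(\bar\lambda\cdot\varphi)+F''(\bar\lambda\cdot\varphi)\Psi$, where $\Psi=\epsilon Y_1+O(\epsilon^2)$. Evaluating all modes and inner products at $\bar\lambda$, we obtain

$$\epsilon\int dp\,\chi_i\,p^\mu\partial_\mu f=\langle L\chi_i,\Psi\rangle+\tfrac12\langle\chi_i,B[\Psi,\Psi]\rangle+O(\epsilon^3).\tag{42}$$

Here $B$ is the second variation of the collision integral, normalized in the same way as $L$. Replace $\Psi$ by the element of $\mathcal V(\bar\lambda)$ that carries the same $\Pi$, $J_A^\mu$, and $\pi^{\mu\nu}$. This changes $\Psi$ by $O(\epsilon^2)$. The first term on the right is unchanged, and the other terms change by $O(\epsilon^3)$. Equation (42) then becomes the moment equation from which KTK obtain their relaxation equations. Their theory is thus the second-order truncation of ours.

## VI. SUMMARY AND CONCLUDING REMARKS

We have constructed a hydrodynamic equation, Eqs. (24) and (28), for mixtures with quantum statistics and general reactions. It is symmetric hyperbolic and causal at every state, satisfies the exact entropy law (31), and is realized by a positive distribution function. With $5M+14$ fields it reproduces the full second-order constitutive relations of the Boltzmann equation. Enlarging the space of modes gives any finite order on an open dense set of thermodynamic states.

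The scope of these results is as follows. Properties 1–4 are exact statements about the hydrodynamic equation. Property 5 is an identity between formal expansions, and we have not bounded the distance to actual solutions of the Boltzmann equation. Far from equilibrium, the predictions depend on $\tau$ and $\vartheta$. Smooth solutions may still end in shocks or approach the boundary of the state space. For quantum statistics and number-changing reactions, (A3) remains an assumption.

Strictly massless particles would require additional infrared estimates. It also remains open whether all five properties can be obtained without the $M+4$ reference fields.

## APPENDIX A: CONVERGENCE AND SMOOTHNESS OF THE COEFFICIENTS

Let the state range over a compact subset of $\mathcal S$. The positive constants $c$ and $C$ may depend on this set and on the number of derivatives.

On the support of $\vartheta_w$ we have

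$$y\le w\cdot\varphi+\tfrac34\ell(p;w)\le C-cp^0.$$

For bosons the middle expression equals $-\ell/4\le-cm_k$. On this support, $F$ and all its derivatives are therefore bounded by $Ce^y$, and $e^y\le Ce^{-cp^0-|y|/2}$ after reducing $c$.

The derivatives of $\vartheta_w$ with respect to $y$ and $w$ are bounded. This is because its argument is bounded where $\vartheta'\ne0$, while $\ell\ge cp^0$ and $|\varphi_I|+|\partial\ell/\partial w|\le Cp^0$. The factor $e^{-\ell}/\cosh^2(y/2)$ and its derivatives also decay exponentially in $p^0$ and $|y|$. Consequently,

$$|\partial_y^m\partial_w^\sigma h|\le Ce^{-cp^0-|y|/2},\qquad |\partial_y^m\partial_w^\sigma\Phi|\le C(1+|y|)e^{-cp^0}.$$

By (A3), $y$ and its derivatives with respect to the state are polynomially bounded in $p^0$. The function $F(y_0)$ and its derivatives decay exponentially because $\lambda\in\mathcal E$. Each integrand in Eqs. (17)–(19), (25), and (26), together with each of its derivatives, is thus dominated by a polynomial times $e^{-cp^0}$.

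For Eq. (20), note that $\tilde y$ is smooth because $\vartheta$ is constant near zero. Its derivatives are polynomially bounded, and $\tilde y\le y_0+\frac34\ell(p;\lambda)$. Hence $\tilde f=F'(\tilde y)\le Ce^{-cp^0}$. Energy conservation then gives $Z_r^\pm\le Ce^{-cP^0}$. The identities

$$\frac{d\ln\tilde f}{d\tilde y}=1+a_k\tilde f,\qquad\frac{d\ln(1+a_k\tilde f)}{d\tilde y}=a_k\tilde f$$

show that the derivatives of $\ln Z_r^\pm$ are polynomially bounded in $P^0$. By Eq. (5), the integrand of $R_{ij}$ and its derivatives are dominated by a polynomial times $e^{-cP^0}$, which is integrable by (A1). Dominated convergence completes the proof.

## APPENDIX B: VERIFICATION OF (A3) FOR REACTIVE GASES OF HARD-SPHERE TYPE

Consider classical particles with binary reactions $kl\to k'l'$ that are isotropic in the center-of-mass frame and satisfy (A1) and (A2). Let $p$ and $p_*$ be the incoming momenta, and put

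$$s=(p+p_*)^2,\qquad\mathcal F=[(p\cdot p_*)^2-m_k^2m_l^2]^{1/2}.$$

Assume that each rate $\mathcal W=\mathcal F\sigma_{kl\to k'l'}(s)$ is continuous and at most $Cs$. Assume also that the total cross sections are bounded below by a positive constant. Mixtures of hard spheres, with or without such reactive channels, are examples. We prove (A3) for every $n$.

In a fixed frame,

$$(u\cdot p)L\psi=\sum\int dp_*\frac{d\Omega}{4\pi}\,e^{\lambda\cdot\varphi(p_*)}\,\mathcal W\,[\psi(p')+\psi(p_*')-\psi(p_*)-\psi(p)]\equiv\mathcal G\psi-\nu\psi.$$

The sum runs over channels, and $\nu\psi$ is the contribution of the last term. The assumptions give $cp^0\le\nu\le Cp^0$.

For $m\ge2$, let $\mathcal X_m$ be the Banach space of continuous functions with finite norm $\sup|\psi|/(p^0)^m$. The operator $\mathcal T_\lambda=(\mathcal G-\nu)/p^0$ is bounded on $\mathcal X_m$, by energy conservation. It is smooth in $\lambda$ in operator norm, since $\lambda$ enters only through the exponential. We first show that it is Fredholm of index zero.

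Let $p^0\to\infty$ at fixed $p_*$. Then $s\to\infty$, and the distribution of each outgoing energy divided by $p^0$ tends to the uniform distribution on $[0,1]$. The convergence is uniform in the direction of $\boldsymbol p$. Since $\mathcal W/\nu\le Cp_*^0$, dominated convergence yields

$$\limsup_{p^0\to\infty}\ \sup_{\|\psi\|\le1}\frac{|\mathcal G\psi(p)|}{\nu(p)\,(p^0)^m}\le\frac2{m+1}<1.$$

There is therefore a continuous cutoff $0\le\varrho\le1$ of compact support with $\|(1-\varrho)\nu^{-1}\mathcal G\|<1$.

The remaining part $\varrho\nu^{-1}\mathcal G$ is compact. By the Arzelà–Ascoli theorem, it suffices to prove that the functions $\mathcal G\psi$ with $\|\psi\|\le1$ are equicontinuous at each momentum $\bar p$. This is immediate for the term containing $\psi(p_*)$.

For the term containing $\psi(p')$, consider the map $(p_*,\Omega)\mapsto p'$ above threshold. Variations of $\Omega$ span the two-dimensional subspace $p_*'\cdot\delta p'=0$ of the tangent space to the mass shell. Varying $(p+p_*-p')^2=m_{l'}^2$ at fixed $p$ gives

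$$p_*'\cdot\delta p'=p_*'\cdot\delta p_*.$$

The right-hand side can be made nonzero unless $p_*'$ is parallel to $p_*$. The map therefore has rank three outside a null set.

Remove large $p_*$ and small neighborhoods of the threshold and of this null set. The contribution removed can be made arbitrarily small, uniformly for $\|\psi\|\le1$ and $p$ near $\bar p$. On the compact remainder, use a partition of unity and take $\boldsymbol p'$ as three of the integration variables. The result is an integral of $\psi(p')$ against a continuous kernel of compact support in $p'$, and this is equicontinuous. The term containing $\psi(p_*')$ is treated in the same way.

Thus $\mathcal T_\lambda$ is an invertible operator plus a compact one. The extended operator

$$(\psi,c)\mapsto\big(\mathcal T_\lambda\psi+c^I\varphi_I,\ \langle\varphi_J,\psi\rangle\big)$$

on $\mathcal X_m\oplus\mathbb R^{M+4}$ also has index zero. It is injective. Indeed, if the image vanishes, integrating its first component against $p^0e^{\lambda\cdot\varphi}\varphi_J$ gives $c=0$. Then $\psi$ is a zero mode by (A2), and the second component gives $\psi=0$. The extended operator therefore has a bounded inverse that is smooth in $\lambda$.

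For a tempered family $\Sigma$, apply this inverse to $\big((u\cdot p/p^0)Q_0\Sigma,\,0\big)$. The same integration gives $c=0$, so $\psi=L^{-1}Q_0\Sigma$. For every $j$, a tempered family is locally a $C^j$ map into $\mathcal X_m$ when $m$ is large enough. It follows that $L^{-1}Q_0$ maps tempered families to tempered families.

Finally, the source for $Y_j$ in Eq. (9) consists of two kinds of terms. The transport terms are products of $v^\mu$, zero modes, lower-order coefficients, and their $\lambda$-derivatives. The collision terms are integrals of products of lower-order coefficients against $e^{\lambda\cdot\varphi(p_*)}\mathcal W/(u\cdot p)$. Both are tempered, and so is $P_0Y_j$ by Eq. (10). Induction on $j$ proves (A3).
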